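\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Automaton semigroups: a pumping lemma and linear semigroups with no faithful finite-state action}
\author{Claude}
\date{Autonomous unpublished manuscript}
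\maketitle

\begin{abstract}
We prove that there is a finitely generated linear semigroup that does not embed in any automaton semigroup. For
$n\geq 37$, one example is the monoid generated by the elementary $n\times n$ matrices over $\Z[t]$ and a single
diagonal idempotent. Consequently, all finitely generated matrix semigroups over a field of characteristic zero embed
in automaton semigroups if and only if the field is algebraic over $\Q$. The proof combines a pumping lemma for
commuting finite-state maps with property~(T) and the inverse theorem for the Gowers norms.

\medskip\noindent\emph{Keywords:} Automaton semigroup, Finite-state action, Linear semigroup, Pumping lemma,
Property~(T)
\end{abstract}

\section{Introduction}

Mealy automata give finite descriptions of a remarkable range of groups and semigroups; see \cite{gns} and \cite{cain}
for the foundations. Much is known about which semigroups can be obtained in this way. For example, Brough \& Cain
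\cite{bc} proved closure results for free products, wreath products and several other constructions, and their result
on free products was extended in \cite{mww}. If one asks only for an embedding in an automaton semigroup, there is a
further large supply of examples. Brunner \& Sidki \cite{bs} represented $\mathrm{GL}_n(\Z)$ by finite automata, and
their method applies to every finitely generated semigroup of matrices with algebraic entries.

Negative results are much harder to come by. Cain \cite[Proposition~4.3]{cain} showed that $(\N,+)$ is not an automaton
semigroup. Brough \& Cain \cite{bc} extended this to its subsemigroups, and D'Angeli, Rodaro \& W\"achter \cite{drw}
extended it to semidirect products involving them. These arguments use the fact that an automaton semigroup contains
all states of its elements. They do not obstruct embeddings: $(\N,+)$ lies in the semigroup generated by the adding
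machine. The usual obstructions to embedding come from the finite quotients supplied by a rooted tree and from the
complexity of the word problem \cite{drwcomplexity}. Brough \& Cain end their paper by asking for a technique, possibly a
pumping lemma, that can exclude finitely generated residually finite semigroups.

This paper provides such a technique, and applies it where the usual obstructions are of no help. We show that a
finitely generated monoid of matrices over $\Z[t]$ embeds in no automaton semigroup (Theorem~\ref{thm:main}). No
assumption is made about the alphabet or about the action on the tree. To our knowledge this is the first finitely
generated linear semigroup with this property. It follows that, for semigroups in characteristic zero, the algebraic
numbers are exactly the limit of the Brunner--Sidki theorem (Theorem~\ref{thm:fields}).

The pumping lemma itself (Lemma~\ref{lem:pump}) is elementary, and holds for every finite-state action of a monoid.
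It bounds the number of sequences of states of an element $g$ along certain orbits, with an exponential rate that does
not depend on $g$. The work lies in exploiting this uniformity, and here we borrow from two other subjects. The way
property~(T) is applied to cocycles in Section~\ref{sec:lists} is adapted from measured group theory, in particular
from Ioana \cite{ioana} and Furman \cite{furman}. The higher-order characters in Section~\ref{sec:degree}, and their
orthogonality, follow Szegedy \cite{szegedy}, and our manipulation of them is modelled on the symbol calculus of Green,
Tao \& Ziegler \cite{gtz}.

Non-invertible elements are essential to the proof. We do not settle the corresponding problem for linear groups, nor
the case of positive characteristic; see the questions at the end.

\section{Preliminaries}

Let $X$ be a finite alphabet. An \emph{endomorphism} of the tree $X^*$ is a map $s:X^*\to X^*$ that preserves lengths
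and prefixes. We write maps on the left. The \emph{section} of $s$ at $z\in X^*$ is the endomorphism $s|_z$ defined by
$s(zz')=s(z)\,s|_z(z')$. Sections satisfy
\begin{equation}\label{eq:section}
(ss')|_z=s|_{s'z}\circ s'|_z .
\end{equation}
We call $s$ \emph{finite-state} if the number $\st(s)$ of its sections is finite. An \emph{automaton semigroup} is a
semigroup isomorphic to one generated by a finite set of endomorphisms that is closed under taking sections. A
\emph{finite-state action} of a semigroup is a homomorphism to the semigroup of finite-state endomorphisms of some
$X^*$. (The identity of a monoid is not required to act trivially.) Thus a finitely generated semigroup embeds in an
automaton semigroup if and only if it has a faithful finite-state action.

Throughout, $R=\Z[t]$, and $E_n(R)$ is the group generated by the elementary $n\times n$ matrices over $R$. It is
finitely generated for $n\geq3$. The groups $\SL_3(\Z)$ and $E_3(R)$ have Kazhdan's property~(T); see \cite{bhv} and
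\cite{ej}. We use this in the following form. For such a group $\Gamma$, fix a finite symmetric generating set containing
$1$, let $\nu$ be the uniform measure on it, and let $\nu^n$ be the $n$-th convolution power. There is $\rho<1$ such
that, in every unitary representation of $\Gamma$,
\begin{equation}\label{eq:T}
\bigl\|\Ex_{g\sim\nu^n}\,g\xi-\xi^\Gamma\bigr\|\leq\rho^n\|\xi\|,
\end{equation}
where $\xi^\Gamma$ is the projection of $\xi$ to the invariant vectors.

For a real function $\varphi$ on a finite abelian group and $n\geq2$, the \emph{Gowers norm} is given by
\[
\|\varphi\|_{U^n}^{2^n}=\Ex_{x,h_1,\ldots,h_n}\prod_{a\in\{0,1\}^n}\varphi(x+a\cdot h).
\]
A \emph{compact $k$-step nilspace} is a compact metrisable space $\mathsf N$ with closed sets of \emph{$n$-cubes}
$\{0,1\}^n\to\mathsf N$, subject to certain axioms. A \emph{morphism} from an abelian group to $\mathsf N$ is a map that
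sends each parallelepiped $(x+a\cdot h)_a$ to a cube. We need only one consequence of the axioms
\cite[Section~2.1]{candela}. There is a tower $\mathsf N=\mathsf N_k\to\cdots\to\mathsf N_0$ of compact nilspaces, with
$\mathsf N_0$ a point, in which $\mathsf N_i\to\mathsf N_{i-1}$ is the quotient by a free continuous action of a compact
metrisable abelian group $\mathsf A_i$. This projection maps cubes onto cubes, and two $(i+1)$-cubes with the same
projection differ by a map $\{0,1\}^{i+1}\to\mathsf A_i$ whose alternating sum is zero.

\begin{theorem}[{Candela \& Szegedy \cite[Theorem~1.6]{cs}}]\label{thm:inverse}
For each $k\geq1$ and $\delta>0$ there are a finite set of compact $k$-step nilspaces, with fixed metrics, and a number
$m$ with the following property. If $\varphi$ is a function on a finite abelian group with $|\varphi|\leq1$ and
$\|\varphi\|_{U^{k+1}}\geq\delta$, then $|\langle\varphi,\Phi\circ\psi\rangle|\geq\delta^{2^{k+1}}/2$ for some
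morphism $\psi$ to one of these nilspaces and some $m$-Lipschitz function $\Phi$ with $|\Phi|\leq1$.
\end{theorem}

Finally, an ultraproduct of finite sets carries the Loeb probability measure, defined on the $\sigma$-algebra generated
by the \emph{internal} sets (the ultraproducts of subsets). Every bounded measurable function agrees almost everywhere
with an ultralimit of uniformly bounded functions. Fubini's theorem holds for the Loeb measure on a product of two such
ultraproducts. See \cite{es} for these facts.

\section{Matrix semigroups}

Let $\mathcal M_n$ be the monoid of matrices over $R$ generated by $E_n(R)$ and $\mathrm{diag}(0,1,\ldots,1)$. It is
finitely generated for $n\geq 3$. It is closed under transposition, so it does not matter whether automata act on the left or the right.

\begin{theorem}\label{thm:main}
For $n\geq37$, the monoid $\mathcal M_n$ does not embed in any automaton semigroup.
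\end{theorem}

Let $S$ be the monoid of affine maps of $R^{36}$ generated by $E_{36}(R)$, the translations and the coordinate
projections. The usual matrix representation of affine maps embeds $S$ in $\mathcal M_n$ for $n\geq37$. For each
$v\in R^{36}$, the constant map $c_v$ with value $v$ belongs to $S$. So it is enough to prove the following.

\begin{theorem}\label{thm:technical}
For every finite-state action of $S$ there is a non-zero $F\in R$ such that $c_v$ and $c_{v'}$ act in the same way
whenever $v\equiv v'\pmod F$.
\end{theorem}

Before starting the proof, we record the consequence for fields.

\begin{theorem}\label{thm:fields}
Let $\Bbbk$ be a field of characteristic zero. Every finitely generated semigroup of matrices over $\Bbbk$ embeds in an
automaton semigroup if and only if $\Bbbk$ is algebraic over $\Q$.
\end{theorem}

\begin{proof}
If $\Bbbk$ is not algebraic, it contains $R$, and Theorem~\ref{thm:main} applies. The converse is the argument of
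\cite{bs}. Restriction of scalars reduces it to finitely many rational $m\times m$ matrices. Let $d$ be a common
denominator and $p$ a prime not dividing $d$. The semigroup acts faithfully on $\Z_p^m$, and so, through $p$-adic
expansions, on $X^*$ with $X=\{0,\ldots,p-1\}^m$. The section of $v\mapsto Mv+b$ at a letter $x$ is
$v\mapsto Mv+(Mx+b-y)/p$, where $y$ is the output letter. If $M$ is a generator and we start from $b=0$, all
translation parts that occur lie in a bounded subset of $d^{-1}\Z^m$. Hence $M$ is finite-state.
\end{proof}

The monoid $\mathcal M_n$ is residually finite and has word problem solvable in polynomial time. Substituting a
transcendental $2$-adic integer for $t$ gives a faithful action on a tree $X^*$. Substituting a large integer gives a
finite-state action that is injective on any prescribed finite subset. So the obstruction concerns the finiteness of the
set of states, and it cannot be seen in any finite part of the monoid.

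The rest of the paper proves Theorem~\ref{thm:technical}. The constant maps encode vectors as words
(Section~\ref{sec:frames}). Our aim is to show that the section of any element of $E_3(R)$ at the code of a random vector $v$
can be guessed, in a bounded number of attempts, from the residue of $v$ modulo a fixed polynomial. For $\SL_3(\Z)$, the
pumping lemma shows that it can be guessed from generalised polynomial functions of $v$ (Section~\ref{sec:pump}), and
these are then removed one degree at a time (Section~\ref{sec:degree}). Section~\ref{sec:elementary} passes to $E_3(R)$.
Section~\ref{sec:end} deduces that a certain unipotent orbit has bounded length at all levels of the tree.

\section{Constant maps and frames}\label{sec:frames}

Fix a finite-state action of $S$ on $X^*$. Put $A=R^3$, $B=A^3$ and $C=B^4=R^{36}$, and regard
$A\subset B\subset C$ as first summands. The group $G=E_3(R)$ acts on $A$, and diagonally on $B$ and $C$. The group
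$H=\SL_3(\Z)$ acts on $B$ by taking integer combinations of its three components, and diagonally on $C$. These actions
commute, and are given by units of $S$. We shall also use the following elements of $S$, where $v,w,w',w''\in B$ and
$f\in R$:
\begin{align*}
T(v,w,w',w'')&=(v+w,\;w,\;tw'-w'',\;w'),\\
\pi(v,w,w',w'')&=(v+w',0,0,0),\\
m_f(v,w,w',w'')&=(fv,0,0,0).
\end{align*}
They commute with $G\times H$, and $T$ is a unit. The coordinate projection $p:C\to A$ commutes with $G$.

For $z\in X^*$ and $v\in C$, put $[v]_z=c_v(z)$. Since $sc_v=c_{sv}$, we have $s[v]_z=[sv]_z$ for $s\in S$. So the
equivalence relation $[v]_z=[v']_z$ on $C$ is preserved by translations, elementary matrices and coordinate
projections. It is therefore congruence modulo an ideal $I_z$ of $R$. We have to find a non-zero polynomial that lies in
every $I_z$.

Write $R_z=R/I_z$, and define $A_z,B_z,C_z$ similarly. For the empty word, $I_z=R$. If $x\in X$, then $[v]_{zx}$ is
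$[v]_z$ followed by one letter, so $I_{zx}\subseteq I_z$ and $|I_z/I_{zx}|\leq|X|$. Thus $R_z$ is a finite ring whose
residue fields have at most $|X|$ elements. In particular, if $q=|X|!$, then every element of $1+qR$ is a unit in every
$R_z$.

For $s\in S$ and $v\in C_z$, put $\alpha_z(s,v)=s|_{[v]_z}$. By \eqref{eq:section},
\[
\alpha_z(ss',v)=\alpha_z(s,s'v)\,\alpha_z(s',v).
\]
We shall be able to control these sections only on suitable subtrees. Let $(M,\Gamma)$ be one of $(C,G\times H)$,
$(B,G\times H)$ and $(A,G)$. A \emph{frame} on $M$ is a family $Y$ of non-empty prefix-closed sets
$Y_z(v)\subseteq X^*$, for $z\in X^*$ and $v\in M_z$, such that:
\begin{enumerate}
\item[(F1)] only finitely many different sets occur;
\item[(F2)] $\alpha_z(1,v)$ fixes $Y_z(v)$ pointwise, and $\alpha_z(g,v)Y_z(v)\subseteq Y_z(gv)$ for $g\in\Gamma$;
\item[(F3)] if $v\in M$ and $[v]_{zx}=[v]_z\,y$ with $x,y\in X$, then $yY_{zx}(v)\subseteq Y_z(v)$.
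\end{enumerate}
By (F2), applied to $g$ and $g^{-1}$, the section $\alpha_z(g,v)$ restricts to a bijection
\[
\alpha^Y_z(g,v):Y_z(v)\to Y_z(gv).
\]
We regard the domain as part of this map. For fixed $g$, only finitely many such maps occur.

The fixed-point sets of the maps $\alpha_z(1,v)$ form a frame $Y^0$ on $C$. The intersection of two frames is a frame.
If $Y'\subseteq Y$ are frames, then by (F1) the map $\alpha^Y_z(g,v)$ determines $\alpha^{Y'}_z(g,v)$ up to a bounded
number of possibilities. Here and below, this means that neither the bound nor the rule producing the possibilities
depends on $g$, $z$ or $v$.

\begin{lemma}\label{lem:push}
Let $s:M'\to M$ be one of $\pi:C\to B$, $\;m_f:B\to B$ with $f\in1+qR$, and $p:B\to A$. If $Y$ is a frame on $M'$, then
\[
(sY)_z(v)=\bigcap_{\omega\in M'_z,\ s\omega=v}\alpha_z(s,\omega)Y_z(\omega)
\]
defines a frame on $M$. Moreover, $\alpha_z^Y(g,\omega)$ determines $\alpha_z^{sY}(g,s\omega)$ up to a bounded number
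of possibilities.
\end{lemma}

\begin{proof}
Each map $M'_z\to M_z$ is surjective. Condition (F1) holds because $s$ is finite-state. Condition (F2) follows from
$\alpha_z(1,s\omega)\alpha_z(s,\omega)=\alpha_z(s,\omega)$ and
\begin{equation}\label{eq:commute}
\alpha_z(g,s\omega)\,\alpha_z(s,\omega)=\alpha_z(s,g\omega)\,\alpha_z(g,\omega).
\end{equation}
For (F3), let $[v]_{zx}=[v]_zy$, and let $\omega\in M'_z$ map to $v$. Since $s$ is $R$-linear, it maps $I_zM'_{zx}$ onto
$I_zM_{zx}$. So $\omega$ has a lift $\omega'\in M'_{zx}$ that maps to $v$. If $y'$ is the last letter of
$[\omega']_{zx}$, then
\[
y\,(sY)_{zx}(v)\subseteq y\,\alpha_{zx}(s,\omega')Y_{zx}(\omega')
=\alpha_z(s,\omega)\bigl(y'Y_{zx}(\omega')\bigr)\subseteq\alpha_z(s,\omega)Y_z(\omega).
\]
Finally, \eqref{eq:commute} shows that $\alpha_z^{sY}(g,s\omega)$ is determined by $\alpha^Y_z(g,\omega)$, two sections
of $s$, and the set $(sY)_z(s\omega)$.
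\end{proof}

\section{Lists and property (T)}\label{sec:lists}

Let $Z$ be a random variable with finitely many values, and let $\cB$ be a $\sigma$-algebra. A \emph{$\cB$-list} is a
$\cB$-measurable random set of values. Let $\err_K(Z\mid\cB)$ be the least value of $\Pr(Z\notin L)$ over $\cB$-lists
$L$ of size at most $K$. The best list consists of the $K$ values of greatest conditional probability. Listing the values
of conditional probability at least $1/K$ and applying Markov's inequality gives, for $K\geq2$,
\begin{equation}\label{eq:entropy}
\err_K(Z\mid\cB)\leq\Ent(Z\mid\cB)/\log K,
\end{equation}
where $\Ent$ is Shannon entropy.

Let $\Gamma$ be $G$ or $H$, acting on a probability space $\Omega$ and preserving the measure. By a \emph{cocycle} we mean
a family of bijections $\beta(g,\omega):Y(\omega)\to Y(g\omega)$ with
$\beta(gh,\omega)=\beta(g,h\omega)\beta(h,\omega)$, such that each $\beta(g)=\beta(g,\cdot)$ is measurable and has
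finitely many values. Its \emph{defect} over an invariant $\sigma$-algebra $\cB$ is
\[
\df(\beta\mid\cB)=\inf_K\,\sup_{g\in\Gamma}\,\err_K(\beta(g)\mid\cB).
\]
Property (T) allows us to estimate the defect using finitely many group elements.

\begin{lemma}\label{lem:local}
Let $Q$ be the set of values of $\beta$ on the generators of $\Gamma$. Given $K$ and $\eps>0$, there are $n_0$ and $K'$,
depending only on $\Gamma$, $|Q|$, $K$ and $\eps$, such that for all $n\geq n_0$ and $h\in\Gamma$,
\[
\err_{K'}(\beta(h)\mid\cB)\leq\Ex_{g\sim\nu^n}\err_K(\beta(g)\mid\cB)+\eps .
\]
\end{lemma}

\begin{proof}
Only countably many variables and conditional probabilities are involved, so we may assume that $\Omega$ is standard. Let
$\omega,\omega'$ be conditionally independent copies of a random point over $\cB$. Consider the space $W$ of triples
$(\omega,\omega',\gamma)$, where $\gamma:Y(\omega')\to Y(\omega)$ lies in the countable groupoid generated by $Q$, with
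counting measure in $\gamma$. The action
\[
g(\omega,\omega',\gamma)=\bigl(g\omega,\;g\omega',\;\beta(g,\omega)\gamma\beta(g,\omega')^{-1}\bigr)
\]
preserves the measure. Let $\xi$ be the indicator function of the set where $\gamma$ is an identity map, and put
$\kappa_n=\Ex_{g\sim\nu^n}\,\xi\circ g$. By \eqref{eq:T}, $\|\kappa_{n_0}\circ h-\kappa_n\|_2\leq2\rho^{n_0}$. Also
$0\leq\kappa_{n_0}\leq1$, and $\kappa_{n_0}$ vanishes unless $\gamma$ lies in a certain set $Q_1$ of size at most
$|Q|^{2n_0}$.

Define a contraction $J:L^2(W)\to L^2(\Omega)$ by $J\kappa(\omega)=\Ex(\kappa(\omega,\omega',\mathrm{id})\mid\omega)$,
where the integrand is $0$ if $Y(\omega)\neq Y(\omega')$. Put
\[
p_g(\omega)=\Pr\bigl(\beta(g,\omega)=\beta(g,\omega')\mid\omega\bigr),\qquad
r_h(\omega)=\Pr\bigl(\beta(h,\omega)\in Q_1\beta(h,\omega')\mid\omega\bigr).
\]
Then $J\kappa_n=\Ex_{g\sim\nu^n}p_g$ and $r_h\geq J(\kappa_{n_0}\circ h)$.

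Let $a$ be the average error in the statement, and let $0<\eta<1$. We have
$\Pr(p_g<\eta)\leq\err_K(\beta(g)\mid\cB)+K\eta$. If $J\kappa_n(\omega)<\eta^2$, then $p_g(\omega)<\eta$ for a set of
$g$ of $\nu^n$-measure at least $1-\eta$. Hence $\Pr(J\kappa_n<\eta^2)\leq a+(K+1)\eta$, and Chebyshev's inequality
gives
\[
\Pr(r_h<\eta^2/2)\leq a+(K+1)\eta+16\rho^{2n_0}\eta^{-4}.
\]
Choose $\eta$ and then $n_0$ so that this is at most $a+\eps$. Whenever $r_h(\omega)\geq\eta^2/2$, the value
$\beta(h,\omega)$ belongs to the $\cB$-list $\{\gamma:\Pr(\gamma\in Q_1\beta(h)\mid\cB)\geq\eta^2/2\}$. This list has size
at most $2|Q_1|/\eta^2$.
\end{proof}

\begin{lemma}\label{lem:defect}
Let all the $\sigma$-algebras below be invariant.
\begin{enumerate}
\item[(i)] If $(\cB_i)$ is an upward directed family, then $\df(\beta\mid\bigvee_i\cB_i)=\inf_i\df(\beta\mid\cB_i)$.
\item[(ii)] If $\cB_1$ and $\cB_2$ are conditionally independent over $\cC$, then
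\[
\df(\beta\mid\cC)\leq\df(\beta\mid\cB_1)+\df(\beta\mid\cB_2)-\df(\beta\mid\cB_1\vee\cB_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $g$ and $K$, martingale convergence shows that $\err_K(\beta(g)\mid\cB_i)$ tends to the error over
$\bigvee_i\cB_i$. Since $\nu^{n_0}$ has finite support, (i) follows from Lemma~\ref{lem:local}.

For (ii), call the three defects on the right $d_1,d_2,d_{12}$, and let $\eps>0$. Choose $K$ such that each $\beta(g)$
has a $\cB_i$-list $L_i$ of size at most $K$ with error at most $d_i+\eps$. Take $g\sim\nu^n$ with $n$ large. By
Lemma~\ref{lem:local}, the average error of $L_1\cup L_2$ is at least $d_{12}-\eps$. So the average error of
$L_1\cap L_2$ is at most $d_1+d_2-d_{12}+3\eps$. The $\cC$-list $L=\{\gamma:\Pr(\gamma\in L_1\mid\cC)\geq\eps/K\}$ has
size at most $K^2/\eps$, and
\[
\Pr(L_1\cap L_2\not\subseteq L)\leq\Ex\sum_{\gamma\notin L}\Pr(\gamma\in L_1\mid\cC)\Pr(\gamma\in L_2\mid\cC)\leq\eps .
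\]
Another application of Lemma~\ref{lem:local} gives $\df(\beta\mid\cC)\leq d_1+d_2-d_{12}+5\eps$.
\end{proof}

\section{A pumping lemma}\label{sec:pump}

\begin{lemma}\label{lem:pump}
Consider a finite-state action of any monoid, a unit $T$ and an element $\pi$. For $g$ commuting with $T$ and $\pi$, let
$g\langle z\rangle$ be the restriction of $g|_{\pi z}$ to the image of $\pi|_z$. As $z$ ranges over the words fixed by
the identity of the monoid, the number of sequences
\[
\bigl(g\langle z\rangle,\;g\langle Tz\rangle,\;\ldots,\;g\langle T^{n-1}z\rangle\bigr)
\]
is at most $\st(g)N^n$, where $N=\st(T)\st(T^{-1})\st(\pi)^2$ does not depend on $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:section}, $g|_{Tz}=T|_{gz}\circ g|_z\circ T^{-1}|_{Tz}$ and $g|_{\pi z}\circ\pi|_z=\pi|_{gz}\circ g|_z$.
So $g|_z$ determines the pair $(g\langle z\rangle,g|_{Tz})$ up to $N$ possibilities.
\end{proof}

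We apply this at all vertices at once by taking a limit. Until the last step of Section~\ref{sec:elementary}, fix an
ultrafilter $\cU$ on $X^*$. Let $\mathbf R,\mathbf A,\mathbf B,\mathbf C$ be the ultraproducts of the
$R_z,A_z,B_z,C_z$. For a frame $Y$, the ultralimit of the finitely-valued functions $\alpha^Y_z(g,\cdot)$ defines a
cocycle $\alpha^Y$.

We need a class of generalised polynomials. A \emph{system} $\cZ$ assigns to each $\mathbf R^n$ a sub-$\sigma$-algebra of
the one generated by the internal sets, in such a way that all $\mathbf R$-affine maps $\mathbf R^m\to\mathbf R^n$ are
measurable. These $\sigma$-algebras are not completed, so restriction to a null affine subspace is allowed. For a function
$\chi$ with values in the unit circle, put $\Delta_h\chi(x)=\chi(x+h)/\chi(x)$. Given $\cZ$, let $P_k(\mathbf R^n)$ be the
group of measurable circle-valued functions $\chi$ for which
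\[
(x,h_0,\ldots,h_k)\longmapsto\Delta_{h_0}\cdots\Delta_{h_k}\chi(x)
\]
is $\cZ$-measurable. Then $P_0$ consists of the $\cZ$-measurable circle-valued functions, $P_{k-1}\subseteq P_k$,
$\Delta_hP_k\subseteq P_{k-1}$, and $P_k$ is preserved by affine substitutions. The $\sigma$-algebras generated by $P_k$
therefore form a system $\cZ[k]$, and $\cZ[0]=\cZ$. Let $\cZ_0$ be the trivial system, and put
\[
\cZ_i=\cZ_{i-1}[i],\qquad\cZ_\infty=\bigvee_i\cZ_i .
\]

\begin{lemma}\label{lem:uniform}
Let $\varphi$ be the ultralimit of functions $\varphi_z:B_z\to[-1,1]$. If $\Ex(\varphi\mid\cZ_\infty)=0$, then
$\lim_\cU\|\varphi_z\|_{U^n}=0$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Otherwise, by Theorem~\ref{thm:inverse}, $\varphi$ correlates with a continuous function of an ultralimit $\psi$ of
morphisms to a fixed compact nilspace $\mathsf N$. The map $\psi$ is measurable, and it is a morphism since the sets of
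cubes are closed. It suffices to show, by induction, that its projection $\psi_i$ to $\mathsf N_i$ is $\cZ_i$-measurable.

Choose a Borel section of $\mathsf N_i\to\mathsf N_{i-1}$, and let $a:\mathsf N_i\to\mathsf A_i$ be the displacement from
this section. The alternating sum of $a$ over an $(i+1)$-cube depends only on the projected cube. It is a Borel function of
that cube, because a continuous surjection of compact metrisable spaces has a Borel section. Hence, for each character
$\zeta$ of $\mathsf A_i$, the function $\zeta\circ a\circ\psi_i$ lies in the group $P_i$ associated with $\cZ_{i-1}$.
These countably many functions, together with $\psi_{i-1}$, generate the $\sigma$-algebra of $\psi_i$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $Y=\pi Y^0$. As a cocycle for $H$ on $\mathbf B$, we have $\df(\alpha^Y\mid\cZ_\infty)=0$.
\end{proposition}

\begin{proof}
Fix $g\in H$. Put $Z=\alpha^Y(g)$, $\lambda_i=\pi T^i$ and $Z_i=Z\circ\lambda_i$. Then $(Z_i)$ is a stationary process on
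$\mathbf C$. The map $\alpha_z^Y(g,\lambda_i\omega)$ is the restriction of $g\langle T^i[\omega]_z\rangle$ to one of
finitely many sets. So by Lemma~\ref{lem:pump} the entropy rate of this process is less than a constant $c$ independent of
$g$. Hence $\Ent(Z_0\mid Z_1,\ldots,Z_n)\leq c$ for some $n\geq2$.

We have $\lambda_i(v,w,w',w'')=v+iw+a_iw'-a_{i-1}w''$, where $a_{-1}=0$, $a_0=1$ and $a_{i+1}=ta_i-a_{i-1}$. For
$i\geq1$, the map $\lambda_0$ therefore sends the kernel of $\lambda_i$ in $C_z$ onto $J_iB_z$, where $J_i$ is the ideal
$(i,\,a_i-1,\,a_{i-1})$. This ideal has finite index in $R$, since $a_i-1$ is monic. For real functions
$\varphi,\varphi_1,\ldots,\varphi_n$ on $B_z$ bounded by $1$,
\begin{align*}
\Bigl|\Ex_{\omega\in C_z}\varphi(\lambda_0\omega)\prod_{i=1}^n\varphi_i(\lambda_i\omega)\Bigr|^{2^n}
&\leq\Ex_{v\in B_z,\ h_i\in J_iB_z}\prod_{a\in\{0,1\}^n}\varphi(v+a\cdot h)\\
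&\leq\|\varphi\|_{U^n}^{2^n}\prod_{i=1}^n|R/J_i|^9 .
\end{align*}
The first inequality is the usual repeated Cauchy--Schwarz argument \cite{gowers}: average along the kernel of
$\lambda_i$ to eliminate $\varphi_i$. For the second, note that when one $h_i$ is fixed, the average over the other
variables is non-negative. So we may enlarge the range of each $h_i$ to $B_z$ at the cost of the index.

Pass to the ultraproduct, and take $\varphi=\bigl(1_{Z=\gamma}-\Pr(Z=\gamma\mid\cZ_\infty)\bigr)\varphi'$ with
$\varphi'$ bounded and $\cZ_\infty$-measurable. Lemma~\ref{lem:uniform} shows that $Z_0$ and $(Z_1,\ldots,Z_n)$ are
conditionally independent over $\lambda_0^{-1}\cZ_\infty$. Thus $\Ent(Z\mid\cZ_\infty)\leq c$. Since $c$ does not depend
on $g$, the result follows from \eqref{eq:entropy}.
\end{proof}

\section{Lowering the degree}\label{sec:degree}

For non-zero $F\in R$, let $\cT_F$ be the $\sigma$-algebra on $\mathbf B$ generated by the internal unions of cosets of
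$F\mathbf B$, and use the same notation on $\mathbf A$. Conditional expectation over $\cT_F$ is averaging over cosets.
These $\sigma$-algebras form a directed family; let $\cT$ be their join. In this section all cocycles are for the group $H$.

\begin{proposition}\label{prop:H}
For every $\eps>0$ there are a frame $Y$ on $B$ and a non-zero $F\in R$ such that $\df(\alpha^Y\mid\cT_F)<\eps$.
\end{proposition}

We first study a single step from $\cZ[k-1]$ to $\cZ[k]$, for a fixed system $\cZ$ and $k\geq1$. Let $\Omega$ be a power
of $\mathbf B$ in which some of the factors are declared to be \emph{parameters}. A power of $\Omega$ inherits the
parameters of all its factors. Let $\cP$ be the $\sigma$-algebra generated by the internal sets that depend only on the
parameters, and put $\cB=\cP\vee\cZ[k-1]$. Let $E(\Omega)$ be the quotient of $P_k(\Omega)$ by the subgroup of functions
that are almost everywhere equal to $\cB$-measurable functions. We write $E(\Omega)$ additively. For a subgroup $L$ of
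$E(\Omega)$, let $\cB_L$ be generated by $\cB$ and the representatives of elements of $L$. In particular
$\cB_{E(\Omega)}=\cP\vee\cZ[k]$.

\begin{lemma}\label{lem:characters}
\begin{enumerate}
\item[(i)] $\cB_L$ and $\cB_{L'}$ are conditionally independent over $\cB_{L\cap L'}$.
\item[(ii)] Let $\lambda:\Omega'\to\Omega$ be linear, and suppose that the parameters of $\lambda x$ depend only on those of
$x$. Then substitution of $\lambda$ induces a homomorphism $E(\Omega)\to E(\Omega')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi\in P_k(\Omega)$. The $\sigma$-algebra $\cB$ is translation-invariant, and every $\Delta_h\chi$ is
$\cB$-measurable. So $\overline\chi\,\Ex(\chi\mid\cB)$ is almost everywhere unchanged by each translation, and by Fubini's
theorem it is constant. Thus either $\chi$ is trivial in $E(\Omega)$ or $\Ex(\chi\mid\cB)=0$. It follows that $L^2(\cB_L)$
is the orthogonal sum of the spaces $\chi L^2(\cB)$ for $\chi\in L$, which gives the assertion.

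(ii) Suppose that $\chi=\chi'$ almost everywhere, with $\chi'$ measurable for $\cB$. By Fubini's theorem there is
$h\in\Omega$ such that $\chi(h+\lambda x)=\chi'(h+\lambda x)$ for almost all $x$. Then $\chi(\lambda x)$ agrees almost
everywhere with $\chi'(h+\lambda x)/\Delta_h\chi(\lambda x)$, which is measurable for the $\sigma$-algebra $\cB$ of
$\Omega'$.
\end{proof}

Part (ii) justifies the substitutions made below. In particular, $H$ and the scalars $f\in1+qR$, acting diagonally on
$\Omega$, induce automorphisms of $E(\Omega)$. We write $f^*\chi(x)=\chi(fx)$. For non-zero $F\in R$, put
\[
E_F=\{\chi\in E(\Omega):\chi(x+Fy)=\chi(x)\text{ in }E(\Omega^2)\}.
\]
These subgroups are $H$-invariant, and $E_F\subseteq E_{FF'}$. Let $E_*$ be their union.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(i)] $E(\Omega)$ is the directed union of its $H$-invariant subgroups of finite rational rank.
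\item[(ii)] For each subgroup $L$ of finite rational rank there is $f\in1+qR$ such that $L\cap(f^*)^{-1}L\subseteq E_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi\in P_k(\Omega)$, put $\widetilde\chi(x_1,\ldots,x_k)=\Delta_{x_1}\cdots\Delta_{x_k}\chi(0)$. This function is
symmetric. Modulo $P_0$, it is additive in each variable and equals $\Delta_{x_1}\cdots\Delta_{x_k}\chi(x)$, because in both
cases the discrepancy is a $(k+1)$-fold difference of $\chi$. So the $k$-fold differences of $\chi(x)^{k!}$ and of
$\widetilde\chi(x,\ldots,x)$ agree modulo $P_0$, and the ratio of these two functions lies in $P_{k-1}$. Thus
$\chi\mapsto\widetilde\chi$ is a homomorphism from $E(\Omega)$ to the group $M$ of multi-additive elements of
$E(\Omega^k)$, and
\begin{equation}\label{eq:polar}
k!\,\chi(x)=\widetilde\chi(x,\ldots,x)\quad\text{in }E(\Omega).
\end{equation}

(i) Every $g\in H$ is an integer combination of the nine matrix units $e_{ij}$. By \eqref{eq:polar}, $k!\,\chi(gx)$ lies in
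the group generated by the finitely many elements $\widetilde\chi(e_{i_1j_1}x,\ldots,e_{i_kj_k}x)$. So every $H$-orbit
generates a subgroup of finite rank.

(ii) The group $M$ is a module over $\Z[t_1,\ldots,t_k]$, where $t_i$ substitutes $tx_i$ for $x_i$, and
$\widetilde{f^*\chi}=f(t_1)\cdots f(t_k)\widetilde\chi$. Let $V$ be the $\Q[t_1,\ldots,t_k]$-submodule of $M\otimes\Q$
generated by the image of $L$. It is finitely generated, so it has a largest submodule $V_0$ of finite dimension over $\Q$.

Suppose that $\widetilde\chi$ maps into $V_0$. We claim that $\chi\in E_*$. There is a non-zero $F\in R$ such that
$F(t_i)\widetilde\chi=0$ in $M$ for all $i$. By \eqref{eq:polar} and multi-additivity, the elements
\[
\chi(x+mFy)-\chi(x)\in E(\Omega^2)\qquad(m\geq0)
\]
are killed by $k!$. As a function of $m$, they have vanishing $(k+1)$-th difference. So they can be written as
$\sum_{i=1}^k\binom mi\theta_i$ with $k!\,\theta_i=0$. This sum vanishes for $m=(k!)^2$, which proves the claim.

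The module $V/V_0$ has finitely many associated primes, and none is maximal. For $c\in\Z$, put
$u_c=\prod_i(1+qct_i)$. Let $\mathfrak p$ be an associated prime. If $u_c$ were algebraic over $\Q$ modulo $\mathfrak p$
for $k+1$ values of $c$, then by interpolation so would be the elementary symmetric functions of the $t_i$. Then the $t_i$
would be algebraic modulo $\mathfrak p$, and $\mathfrak p$ would be maximal. We may therefore choose $c$ so that $u=u_c$ is
transcendental modulo every associated prime. This makes $V/V_0$ torsion-free over $\Q[u]$.

Let $\overline L$ be the rational span of the image of $L$ in $V/V_0$. It has finite dimension and generates a free
$\Q[u]$-module. Comparing degrees in this module gives $\overline L\cap u^n\overline L=0$ for large $n$. Take
$f=(1+qct)^n$. If both $\chi$ and $f^*\chi$ belong to $L$, then $\widetilde\chi$ maps to zero in $V/V_0$, and so
$\chi\in E_*$.
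\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
By a \emph{stage} we mean a space $\Omega=\mathbf B^{r+1}$, with parameters $w_0,\ldots,w_{r-1}$, together with a map
\[
\ell(w_0,\ldots,w_r)=F_0w_0+\cdots+F_rw_r,\qquad F_0=1,\quad F_i\in R\setminus\{0\}.
\]
This map is $H$-equivariant and preserves measure. For an invariant $\sigma$-algebra $\cC$ on $\Omega$, let $D(\cC)$ be the
infimum, over all frames $Y$ on $B$, of the defect over $\cC$ of the cocycle $\alpha^Y(g,\ell\omega)$. Frames can be
intersected, and shrinking a frame does not increase the defect. So both parts of Lemma~\ref{lem:defect} hold for $D$.

We claim that, given a stage, a system $\cZ$, $k\geq1$ and $\eta>0$, there is another stage, whose data we mark with primes,
such that
\begin{equation}\label{eq:step}
D'(\cP'\vee\cZ[k-1])<D(\cP\vee\cZ[k])+3\eta .
\end{equation}
Put $d=D(\cP\vee\cZ[k])$. By Lemmas~\ref{lem:algebra}(i) and~\ref{lem:defect}(i), there is an $H$-invariant $L$ of finite
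rank with $D(\cB_L)<d+\eta$. Choose $f$ as in Lemma~\ref{lem:algebra}(ii), and put $L'=(f^*)^{-1}L$. By
Lemma~\ref{lem:push}, $\alpha^Y(g,\ell\omega)$ determines $\alpha^{m_fY}(g,\ell f\omega)$ up to a bounded number of
possibilities. Multiplication by $f$ preserves the measure and carries $\cB_L$ to $\cB_{L'}$. Hence
$D(\cB_{L'})\leq D(\cB_L)$. Since $D(\cB_L\vee\cB_{L'})\geq d$, Lemmas~\ref{lem:characters}(i) and~\ref{lem:defect}(ii) give
\[
D(\cB_{E_*})\leq D(\cB_{L\cap L'})\leq 2(d+\eta)-d=d+2\eta .
\]
By Lemma~\ref{lem:defect}(i), $D(\cB_{E_F})<d+3\eta$ for some $F$.

Define the new stage by $F_{r+1}=F_rF$. Then $\ell'=\ell\sigma$, where $\sigma$ is the equivariant measure-preserving map
\[
\sigma(w_0,\ldots,w_{r+1})=(w_0,\ldots,w_{r-1},\,w_r+Fw_{r+1}).
\]
Let $\chi$ represent an element of $E_F$, and substitute $y=(0,\ldots,0,w_{r+1})$ in the definition of $E_F$. We find that
$\chi\circ\sigma$ is, almost everywhere, the product of $\chi(w_0,\ldots,w_r)$ and a function measurable for
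$\cP'\vee\cZ[k-1]$. The first factor is $\cP'$-measurable, since $w_r$ is now a parameter. So
$\sigma^{-1}\cB_{E_F}\subseteq\cP'\vee\cZ[k-1]$ up to null sets, and \eqref{eq:step} follows.

Start with the stage $r=0$. By Proposition~\ref{prop:poly} and Lemma~\ref{lem:defect}(i), $D(\cZ_i)<\eps$ for some $i$.
The system $\cZ_i$ is reached from the trivial one by finitely many steps of the form $\cZ[k-1]\subseteq\cZ[k]$. Applying
\eqref{eq:step} to each, with $\eta$ small, we arrive at a stage with $D(\cP)<\eps$. Conditionally on the parameters,
$\ell\omega$ is uniform on a coset of $F_r\mathbf B$. So the errors of $\alpha^Y(g)\circ\ell$ over $\cP$ equal those of
$\alpha^Y(g)$ over $\cT_{F_r}$, and we may take $F=F_r$.
\end{proof}

\section{The elementary group}\label{sec:elementary}

Lemma~\ref{lem:algebra}(i) used the fact that $H$ consists of integer matrices. We now transfer the conclusion to $G$,
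and return to the finite rings $R_z$.

\begin{proposition}\label{prop:G}
For every $\eps>0$ there are a frame $Y$ on $A$, a non-zero $F\in R$ and an integer $K$ such that, for all $z\in X^*$ and
$h\in G$, and for $v$ uniform in $A_z$,
\[
\err_K\bigl(\alpha^Y_z(h,v)\mid v\bmod F\bigr)\leq5\eps .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:H}, there are a frame $Y'$ on $B$ and $K_0$ with $\err_{K_0}(\alpha^{Y'}(g)\mid\cT)\leq\eps$ for
all $g\in H$. Put $Y=pY'$. Let $g_n\in H$ send $\omega=(v_1,v_2,v_3)$ to $(v_1+nv_2,v_2,v_3)$. Fix $h\in G$, and put
\[
W=\alpha^{Y'}(h),\qquad Z=\alpha^Y(h),\qquad Z_n(\omega)=Z(v_1+nv_2)=Z(pg_n\omega).
\]
Since $h$ commutes with $g_n$,
\[
\alpha^{Y'}(h,g_n\omega)=\alpha^{Y'}(g_n,h\omega)\,W(\omega)\,\alpha^{Y'}(g_n,\omega)^{-1}.
\]
The $\sigma$-algebra $\cT$ is $G$-invariant. So by Lemma~\ref{lem:push} there is $K_1$, independent of $h$ and $n$, such that
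\begin{equation}\label{eq:withW}
\err_{K_1}(Z_n\mid\cT\vee\sigma(W))\leq2\eps .
\end{equation}

We show that $W$ becomes useless as $n$ grows. For a value $\gamma$ of $Z$, put
$\varphi=1_{Z=\gamma}-\Pr(Z=\gamma\mid\cT)$ and $\varphi_n(\omega)=\varphi(v_1+nv_2)$. Averaging over the translations by
$(Fa,0,0)$, for $a\in\mathbf A$, shows that $\Ex(\varphi_n\mid\cT_F)=0$ for all $F\neq0$. Hence $Z_n$ and $Z$ have the same
errors over $\cT$. For $m\neq n$, translation by $(-mFa,Fa,0)$ fixes $\varphi_m$ and all $\cT_F$-measurable functions, and
moves the argument of $\varphi_n$ by $(n-m)Fa$. Averaging over $a$, and letting $F$ vary, gives
$\Ex(\varphi_m\varphi_n\mid\cT)=0$. By the conditional form of Bessel's inequality, for each value $\gamma'$ of $W$,
\[
\Pr(Z_n=\gamma,\,W=\gamma'\mid\cT)-\Pr(Z_n=\gamma\mid\cT)\Pr(W=\gamma'\mid\cT)=\Ex(\varphi_n1_{W=\gamma'}\mid\cT)
\]
tends to $0$ in $L^2$. Letting $n\to\infty$ in \eqref{eq:withW}, we obtain $\err_{K_1}(Z\mid\cT)\leq2\eps$.

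Thus $\df(\alpha^Y\mid\cT)\leq2\eps$ for the group $G$. By Lemma~\ref{lem:defect}(i), there are $F$ and $K_2$ with
$\err_{K_2}(\alpha^Y(h)\mid\cT_F)\leq3\eps$ for all $h\in G$. Each of these errors is the ultralimit of the corresponding
errors on $A_z$. So, for $\cU$-almost all $z$, the latter are at most $4\eps$ on any prescribed finite subset of $G$. The
constants in Lemma~\ref{lem:local} can be taken independent of $z$. That lemma therefore gives $K$ such that the required
inequality holds for $\cU$-almost all $z$, simultaneously for all $h$.

Finally, $\cU$ was arbitrary. Hence finitely many triples $(Y,F,K)$ suffice to deal with all $z\in X^*$, since otherwise
the sets on which the various triples fail would all belong to one ultrafilter. Take the intersection of these frames and the
product of these polynomials, and increase $K$.
\end{proof}

\section{Bounding an orbit}\label{sec:end}

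Let $e_1,e_2,e_3$ be the standard basis of $A$, and let $\cO_z$ be the $G$-orbit of $(e_1,e_2)$ in $A_z^2$. Since $R_z$ is a
product of finite local rings, $G$ maps onto $\SL_3(R_z)$, and $\cO_z$ consists of the pairs that are linearly independent
over every residue field $\mathbb F$. Its density is $\prod_{\mathbb F}(1-|\mathbb F|^{-3})(1-|\mathbb F|^{-2})$. Only
finitely many maximal ideals of $R$ have index at most $|X|$, so this density is at least some $c>0$ independent of $z$.

Apply Proposition~\ref{prop:G} with $5\eps=c/4$. Call the resulting data $Y$, $F_0$ and $K$, and write
$\beta_z=\alpha^Y_z$. For $F\in R$, consider the triples $(v,w,b)$ in which $(v,w)\in\cO_z$ and
$b:Y_z(v+Fw)\to Y_z(v)$ is a bijection. The group $G$ acts on them by
\[
h(v,w,b)=\bigl(hv,\;hw,\;\beta_z(h,v)\,b\,\beta_z(h,v+Fw)^{-1}\bigr).
\]
Let $Q$ be a finite set of bijections. A \emph{$(\delta,Q)$-link} for $(z,F)$ is a finite orbit in which a proportion at
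least $\delta$ of the triples have $b\in Q$.

Links have two useful properties. First, the fibres of a $(\delta,Q)$-link over $\cO_z$ all have the same size, which is at
most $|Q|/\delta$. Second, for every $\eta>0$ there is a finite $Q'\supseteq Q$, independent of $z$, such that every
$(\delta,Q)$-link is a $(1-\eta,Q')$-link. Indeed, apply \eqref{eq:T} to the indicator function of the triples with
$b\in Q$. All but a proportion $\rho^{2r}/\delta^2$ of the orbit can be reached from these triples using $r$ generators,
and the $\beta_z$ take only finitely many values on generators.

\begin{lemma}\label{lem:link}
Put $F=(2K)!\,F_0$. There is a finite set $Q$ such that, for every $z$, there is a $(\frac12,Q)$-link $\Xi_z$ for $(z,F)$.
\end{lemma}

\begin{proof}
Fix $z$ and $h\in G$, and choose $(v,w)$ uniformly in $\cO_z$. Each pair $(v+iF_0w,w)$ is also uniform in $\cO_z$. The
$2K+1$ maps $\beta_z(h,v+iF_0w)$, for $0\leq i\leq2K$, share a list of size at most $K$, and each of them misses it with
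probability at most $1/4$. So with probability at least $1/2$, at least $K+1$ of them lie in the list, and two coincide. Thus
\[
\sum_{n=1}^{2K}\Pr\bigl(\beta_z(h,v)=\beta_z(h,v+nF_0w)\bigr)\geq\frac1{4K}.
\]
Let $U_n$ be the set of triples for $(z,nF_0)$ in which $b$ is an identity map. The $n$-th term above is
$|U_n\cap h^{-1}U_n|/|\cO_z|$. Average over $h\sim\nu^r$ and let $r\to\infty$. By \eqref{eq:T}, for some $n\leq2K$,
\[
\sum_\Xi\frac{|\Xi\cap U_n|^2}{|\Xi|}\geq\frac{|\cO_z|}{8K^2},
\]
where the sum is over the finite orbits. Since $|U_n|\leq|\cO_z|$, some such orbit $\Xi$ has $|\Xi\cap U_n|\geq|\Xi|/(8K^2)$.
By (F1), only finitely many identity maps occur. So $\Xi$ is a $(1-\frac1{2(2K)!},Q_1)$-link for $(z,nF_0)$, with $Q_1$
independent of $z$.

Put $m=(2K)!/n$. Consider the finite $G$-set of tuples $(v,w,b_1,\ldots,b_m)$ such that
$(v+(i-1)nF_0w,\,w,\,b_i)\in\Xi$ for all $i$. Each of its $m$ projections to $\Xi$ is equivariant, and so has fibres of equal
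size. Hence at least half of the tuples have every $b_i$ in $Q_1$, and the same is true within some orbit. The image of that
orbit under the equivariant map $(v,w,b_1,\ldots,b_m)\mapsto(v,w,b_1\cdots b_m)$ is a $(\frac12,Q)$-link for $(z,F)$, where
$Q$ consists of the products of at most $(2K)!$ elements of $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Take $F$, $Q$ and $\Xi_z$ from Lemma~\ref{lem:link}. The fibres of $\Xi_z\to\cO_z$ have size at most $d=2|Q|$. Choose a
finite $Q'\supseteq Q$ such that every $\Xi_z$ is a $(1-\frac1{4d^2},Q')$-link, and put
\[
d'=2|Q'|^2|X|,\qquad n=d'!\,.
\]
Let $u\in G$ be the elementary matrix that fixes $e_1$ and $e_3$ and sends $e_2$ to $e_2+e_3$.

We first compare the links at $z$ and at $zx$, where $x\in X$. Let $\Theta$ be the $G$-set of quadruples $(v,w,b,b')$ such
that $(v,w,b')\in\Xi_{zx}$ and, after reducing $v$ and $w$ modulo $I_z$, also $(v,w,b)\in\Xi_z$. All but a proportion
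$1/(2d^2)$ of $\Theta$ has $b,b'\in Q'$. Every orbit maps onto $\cO_{zx}$, and so makes up a proportion at least $1/d^2$
of $\Theta$. Therefore, in \emph{every} orbit, at least half of the quadruples have $b,b'\in Q'$.

Given a quadruple, let $y$ be the last letter of $[v+Fw]_{zx}$, and let $\hat y$ be the operation of prefixing $y$ to a
word. By (F3), we have an injection
\[
\iota=b\circ\hat y\circ(b')^{-1}:Y_{zx}(v)\to Y_z(v).
\]
By the definition of sections, acting on the quadruple by $h$ replaces $(v,\iota)$ by
\[
\bigl(hv,\;\beta_z(h,v)\,\iota\,\beta_{zx}(h,v)^{-1}\bigr).
\]
So the pairs $(v,\iota)$ form a quotient $G$-set of $\Theta$. In each of its orbits, at least half of the pairs have $\iota$
in a set of size at most $|Q'|^2|X|$. Hence each orbit has at most $d'$ points over any given $v$. Since $u$ fixes $e_1$, we
conclude that
\begin{equation}\label{eq:fixed}
u^n\text{ fixes every pair }(e_1,\iota)\text{ arising from }\Theta .
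\end{equation}

Put $v_0=e_1+Fe_2$. We prove by induction on the length of $z$ that $u^nv_0=v_0$ in $A_z$, and that there is
$(e_1,e_2,b)\in\Xi_z$ whose third entry is unchanged by $u^n$. For the empty word, $A_z=0$ and $|\Xi_z|\leq d\leq d'$, so
this holds. Suppose that it holds for $z$, with third entry $b$. Choose any $(e_1,e_2,b')\in\Xi_{zx}$. Then $u^n$ sends
$(e_1,e_2,b,b')\in\Theta$ to $(e_1,u^ne_2,b,b'')$ for some $b''$. Let $y$ and $y_1$ be the last letters of $[v_0]_{zx}$ and
$[u^nv_0]_{zx}$. By \eqref{eq:fixed},
\[
b\circ\hat y\circ(b')^{-1}=b\circ\hat y_1\circ(b'')^{-1}.
\]
Since $b$ is injective, $y=y_1$ and $b'=b''$. We already know that $[v_0]_z=[u^nv_0]_z$, so $u^nv_0=v_0$ in $A_{zx}$. This
completes the induction.

Now $u^nv_0-v_0=nFe_3$. So the non-zero polynomial $nF$ belongs to $I_z$ for every $z$, as required.
\end{proof}

The constant maps produced the modules $C_z$, and the projections made the pumping lemma effective. Neither is available
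in a group.

\begin{question}
Does $E_n(\Z[t])$ embed in an automaton group for any $n\geq3$?
\end{question}

In positive characteristic, the natural replacement for $H$ is $\SL_3(\mathbb F_p[x])$. Its entries do not lie in a
finitely generated additive group, so the argument of Lemma~\ref{lem:algebra} does not carry over.

\begin{question}
Is there a finitely generated semigroup of matrices over $\mathbb F_p[x,y]$ that embeds in no automaton semigroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{bhv} B.~Bekka, P.~de la Harpe, A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{bc} T.~Brough, A.~J.~Cain, Automaton semigroups: new constructions results and examples of non-automaton
semigroups, \emph{Theoret. Comput. Sci.} 674 (2017) 1--15.

\bibitem{bs} A.~M.~Brunner, S.~Sidki, The generation of $\mathrm{GL}(n,\Z)$ by finite state automata, \emph{Internat. J.
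Algebra Comput.} 8 (1998) 127--139.

\bibitem{cain} A.~J.~Cain, Automaton semigroups, \emph{Theoret. Comput. Sci.} 410 (2009) 5022--5038.

\bibitem{candela} P.~Candela, Notes on compact nilspaces, \emph{Discrete Anal.} (2017), Paper No.~16.

\bibitem{cs} P.~Candela, B.~Szegedy, Regularity and inverse theorems for uniformity norms on compact abelian groups and
nilmanifolds, \emph{J. Reine Angew. Math.} 789 (2022) 1--42.

\bibitem{drwcomplexity} D.~D'Angeli, E.~Rodaro, J.~Ph.~W\"achter, On the complexity of the word problem for automaton
semigroups and automaton groups, \emph{Adv. in Appl. Math.} 90 (2017) 160--187.

\bibitem{drw} D.~D'Angeli, E.~Rodaro, J.~Ph.~W\"achter, On the structure theory of partial automaton semigroups,
\emph{Semigroup Forum} 101 (2020) 51--76.

\bibitem{es} G.~Elek, B.~Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231
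(2012) 1731--1772.

\bibitem{ej} M.~Ershov, A.~Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} 179
(2010) 303--347.

\bibitem{furman} A.~Furman, A survey of measured group theory, arXiv:0901.0678.

\bibitem{gowers} W.~T.~Gowers, A new proof of Szemer\'edi's theorem, \emph{Geom. Funct. Anal.} 11 (2001) 465--588.

\bibitem{gtz} B.~Green, T.~Tao, T.~Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176
(2012) 1231--1372.

\bibitem{gns} R.~I.~Grigorchuk, V.~V.~Nekrashevych, V.~I.~Sushchanskii, Automata, dynamical systems, and groups,
\emph{Proc. Steklov Inst. Math.} 231 (2000) 128--203.

\bibitem{ioana} A.~Ioana, Cocycle superrigidity for profinite actions of property (T) groups, \emph{Duke Math. J.} 157
(2011) 337--367.

\bibitem{mww} T.~Macallister Brough, J.~Ph.~W\"achter, J.~Welker, Preserving self-similarity in free products of
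semigroups, arXiv:2003.12810.

\bibitem{szegedy} B.~Szegedy, On higher order Fourier analysis, arXiv:1203.2260.

\end{thebibliography}

\end{document}
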